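# The Fan–Lv concentration property for arbitrary designs: a characterization with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lv (2013) proved the concentration property of Fan and Lv for strongly log-concave spherical designs. We give a necessary and sufficient condition for it among all isotropic distributions, assuming no symmetry, density or independence of coordinates. The main step is a bound on the extreme singular values with optimal leading constants and exponentially small failure probability. It does not require concentration of quadratic forms of a row.

## 1. The problem and previous results

Let $z\in\mathbb R^p$ be isotropic: $Ez=0$ and $Ezz^T=I$. Its law and $p$ may depend on $n$. Let $Z$ have independent rows $z_1,\dots,z_n$ distributed as $z$. For a set $S$ of $q$ columns, $s_{\min}(Z_S)^2$ and $s_{\max}(Z_S)^2$ denote the extreme eigenvalues of the $n\times n$ matrix $Z_SZ_S^T$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

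The concentration property is the following statement.

**(CP)** There are $c,c_1>1$ and $C_1>0$ such that, for all large $n$ and all $S$ with $q>cn$,
$$P\{\operatorname{spec}(q^{-1}Z_SZ_S^T)\not\subset[1/c_1,c_1]\}\le e^{-C_1n}.$$

When discussing (CP) we assume $p/n\to\infty$, so that it is not vacuous.

The best previous results I know are these.

* **Gaussian rows.** Fan and Lv (JRSS B, 2008) proved (CP). The Gordon–Davidson–Szarek inequality gives, with probability at least $1-2e^{-t^2/2}$,
$$\sqrt q-\sqrt n-t\le s_{\min}\le s_{\max}\le\sqrt q+\sqrt n+t.\tag{1}$$
These edges are asymptotically attained (Bai and Yin, Ann. Probab., 1993).
* **Spherical rows.** Theorem 1 of Lv (Ann. Statist., 2013) proves (CP) for spherical densities $e^{-U}$ with $\nabla^2U\succeq c_2I$ and a lower bound on the first absolute moment of a coordinate.
* **Independent sub-Gaussian entries.** See Litvak, Pajor, Rudelson and Tomczak-Jaegermann (Adv. Math., 2005), Rudelson and Vershynin (CPAM, 2009), and, for sharp edges, Feldheim and Sodin (GAFA, 2010).
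* **General sub-Gaussian rows.** For isotropic rows of norm exactly $\sqrt q$, Vershynin (*Introduction to the non-asymptotic analysis of random matrices*, Theorem 5.58) obtains the edges $\sqrt q\pm C_K\sqrt n$. The constant $C_K$ depends on the sub-Gaussian norm $K$.
* **Log-concave rows.** Adamczak, Litvak, Pajor and Tomczak-Jaegermann (JAMS, 2010) give bounds up to constants, with stretched-exponential failure probability. I also recall a 2025 preprint of Fernandez, Livshyts and Mui giving lower tails for $s_{\min}$, up to constants.
* **Sharp edges with dependence.** Chafaï and Tikhomirov (PTRF, 2018) obtain convergence in probability, assuming concentration of the norms of all projections of a row. The sharp inequalities of Bandeira, Boedihardjo and van Handel (Invent. Math., 2023) and Brailovskaya and van Handel (GAFA, 2024) concern Gaussian matrices or sums of small independent terms. Here one row has norm comparable to that of the whole matrix.

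This account is from memory. To my knowledge, Theorems 1–3 below are new.

## 2. New results

Consider two conditions on a single row, each required for all large $n$ with constants independent of $n$.

**(SG)** There is $a>0$ such that every unit vector $\theta$ with at most $n$ nonzero coordinates satisfies
$$P\{|\langle z,\theta\rangle|\ge t\}\le2e^{-at^2},\qquad 0\le t\le\sqrt n.$$

**(RN)** There are $0<r\le R$, $a'>0$ and $c_0\ge1$ such that every $S$ with $q>c_0n$ satisfies
$$P\{|z_S|/\sqrt q\notin[r,R]\}\le e^{-a'n}.$$

**Theorem 1 (characterization).** For an arbitrary isotropic design, (CP) holds if and only if (SG) and (RN) hold. In that case one may take any $c>\max(c_0,r^{-2})$.

**Theorem 2 (sharp edges).** Assume (SG). For $R\ge1$ and $\varepsilon>0$ there is $C=C(a,R,\varepsilon)$ such that, for every $S$ with $q\ge n$,
$$\min_i|z_{i,S}|-\sqrt n-\varepsilon\sqrt q\le s_{\min}(Z_S)\le s_{\max}(Z_S)\le\max_i|z_{i,S}|+\sqrt n+\varepsilon\sqrt q$$
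with probability at least $1-nP\{|z_S|>R\sqrt q\}-Ce^{-n/C}$.

In particular, when $q/n$ is bounded, Vershynin's constant $C_K$ can be replaced by $1+\varepsilon$, whatever the value of $K$.

Both theorems rest on the following inequality, which allows any dimension and any covariance.

**Theorem 3.** Let $X$ have i.i.d. columns $Y_1,\dots,Y_n\in\mathbb R^d$ satisfying
$$|Y|\le K,\qquad E\exp(n\langle Y,\theta\rangle^2/K^2)\le2\quad(|\theta|=1).$$
Put $\sigma^2=n\|EYY^T\|$. For every $\varepsilon>0$ there is $C=C(K,\varepsilon)$ such that, with probability at least $1-Ce^{-n/C}$, all unit $g\in\mathbb R^n$ satisfy
$$\min_i|Y_i|-\sigma-\varepsilon\le|Xg|\le\max_i|Y_i|+\sigma+\varepsilon.$$

Say that a design has **Gaussian constants (G)** if, for every $\varepsilon>0$ and uniformly over $S$ with $q\ge n$,
$$\operatorname{spec}(q^{-1}Z_SZ_S^T)\subset\big[(1-\sqrt{n/q})^2-\varepsilon,\ (1+\sqrt{n/q})^2+\varepsilon\big]$$
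with failure probability exponentially small in $n$. This gives (CP) for every $c>1$ and every $c_1>(1-c^{-1/2})^{-2}$, a threshold that cannot be lowered even for Gaussian designs.

**Corollary 4.**

1. If $z$ is log-concave, or takes values in $\{-1,1\}^p$, then (CP), (SG) and (G) are equivalent.
2. Lv's curvature condition $\nabla^2U\succeq c_2I$ alone implies (G). Neither spherical symmetry nor his moment condition is needed.
3. A spherical design has (CP) if and only if $|z|/\sqrt p$ lies in a fixed compact subset of $(0,\infty)$ with exponentially small failure probability. Every log-concave spherical design has (G).

Part 3 is elementary, and is included to give the exact scope of the Fan–Lv conjecture for elliptical laws. Theorem 1 also shows that the Laplace and multivariate $t$ designs simulated by Lv do not satisfy (CP), since one coordinate already violates (SG).

**Sharpness of Theorem 2.** Given $0<r<1<R$, choose $\pi$ with $\pi R^2+(1-\pi)r^2=1$. Split $p=q=q_1+q_2$ with $q_1/q\to\pi R^2$, and let $q/n$ tend to a finite limit greater than $r^{-2}$. For standard Gaussian $g_j\in\mathbb R^{q_j}$, let $z=(g_1/\sqrt\pi,0)$ with probability $\pi$, and $z=(0,g_2/\sqrt{1-\pi})$ otherwise.

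This law is isotropic and sub-Gaussian, with row norms asymptotic to $R\sqrt q$ or $r\sqrt q$. The Bai–Yin theorem for the two blocks gives $s_{\max}\sim R\sqrt q+\sqrt n$ and $s_{\min}\sim r\sqrt q-\sqrt n$. Both bounds are therefore attained.

**Scope.** I do not optimize the dependence of $C$ on $\varepsilon$. The screening theorem of Fan and Lv uses spherical symmetry separately from (CP), and I make no claim about removing that use.

**Method.** The net arguments follow Vershynin's notes. The resolvent martingale is classical (Girko; Bai and Silverstein), and the continuity argument is of the kind used for local laws. Two further ideas drive the proof.

* To control a resolvent quadratic form in $Y_k$, we freeze $Y_k$ and use the randomness of the other columns. This shows that few eigenvalues lie outside the claimed interval.
* We then delete blocks of columns. The remaining outliers span a small subspace independent of the deleted block, and this rules out outliers altogether.

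## 3. The case of unit vectors

Fix $K,\sigma>0$. In this section $Y$ is a random **unit** vector in $\mathbb R^d$, with the same law as $-Y$, such that
$$E\exp(n\langle Y,\theta\rangle^2/K^2)\le2,\qquad nE\langle Y,\theta\rangle^2\le\sigma^2\qquad(|\theta|=1).\tag{2}$$

An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-Ce^{-n/C}$. Constants may depend on fixed numerical parameters, but never on $n$, $d$, the law of $Y$ or a test vector. We may assume $n$ is large, and we may intersect $O(n)$ such events.

**Proposition 5.** Let $X$ have $n$ independent columns distributed as $Y$. For every $\varepsilon>0$, w.o.p. all eigenvalues $\lambda$ of $X^TX$ satisfy $|\sqrt\lambda-1|\le\sigma+\varepsilon$.

Expanding the exponential in (2), and using symmetry for the second bound, gives
$$E|Y^Tv|^{2j}\le j!\,(K^2|v|^2/n)^j\quad(v\in\mathbb C^d),\qquad Ee^{\langle Y,v\rangle}\le e^{K^2|v|^2/(2n)}\quad(v\in\mathbb R^d).\tag{3}$$

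We use two standard facts.

* *Bernstein's inequality.* If real martingale differences $D_1,\dots,D_m$ have conditional absolute moments at most $j!\,b^j$ for all $j\ge2$, then $P\{|\sum D_i|>t\}\le2\exp(-t^2/(4mb^2+2bt))$.
* *Nets.* The unit sphere of $\mathbb R^m$ has a subset $\mathcal N$ of size at most $9^m$ such that $\|H\|\le2\max_{v\in\mathcal N}|v^THv|$ for every real symmetric $H$.

### 3.1 Blocks of columns

**Lemma 6.** Let $W=[Y_1\cdots Y_m]$ with $m\le n$.

(a) There is $A=A(K)$ such that, for each deterministic real symmetric $B$, with probability at least $1-3e^{-m}$,
$$\|W^TBW-\operatorname{diag}(W^TBW)\|\le A\|B\|\sqrt{m/n}.$$

(b) For $\delta>0$ there is $\kappa=\kappa(K,\delta)>0$ such that, for each deterministic subspace $\mathcal E$ of dimension at most $\kappa m$, with probability at least $1-2e^{-\kappa m}$,
$$|W^Tv|^2\le(\sigma^2+\delta)\frac mn|v|^2\qquad\text{for all }v\in\mathcal E.$$

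*Proof.* (a) Assume $\|B\|=1$. Fix a unit $b\in\mathbb R^m$ and set
$$v_k=\sum_{i\le k}b_iY_i,\qquad H_k(B)=2\sum_{i\le k}b_i\langle Y_i,Bv_{i-1}\rangle.$$
Then $H_m(B)$ is the off-diagonal quadratic form at $b$. Let $\tau$ be the first $k$ with $|v_k|>R_0$. By (3) and the exponential Markov inequality,
$$P\{\pm H_{m\wedge\tau}(B)\ge t\}\le\exp\big(-nt^2/(8K^2R_0^2)\big).$$

Since $|v_k|^2\le1+H_k(I)$, taking $B=I$ and $t=R_0^2-1$ gives $P\{\tau\le m\}\le e^{-4n}$ for large $R_0=R_0(K)$. Hence
$$P\{|H_m(B)|>\sqrt{32}\,KR_0\sqrt{m/n}\}\le3e^{-4m}.$$
A union bound over a net proves (a).

(b) For fixed unit $v$, Bernstein's inequality shows that $(n/m)|W^Tv|^2$ is within $\delta/2$ of its mean with probability at least $1-2e^{-4\kappa m}$, for suitable $\kappa$. The mean is at most $\sigma^2$. Apply the net bound to the centered quadratic form on $\mathcal E$. ∎

### 3.2 An equation for the mean resolvent

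Let $V=[Y_1\cdots Y_N]$ with $N\le n$. All estimates below are uniform in $N$. For $\zeta$ with $\eta=\operatorname{Im}\zeta>0$, put
$$M=\zeta(\zeta-VV^T)^{-1}=I+V(\zeta-V^TV)^{-1}V^T,\qquad F=EM.$$
Then $\|M\|\le|\zeta|/\eta$. For a real unit vector $y$,
$$y^TMy=1+\int\frac{d\nu_y(t)}{\zeta-t},\tag{4}$$
where $d\nu_y(t)=t\,d\mu_y(t)$ and $\mu_y$ is the spectral probability measure of $VV^T$ at $y$. The total mass of $\nu_y$ is $|V^Ty|^2$.

Let $M_k$ be the matrix $M$ formed without column $k$, and define
$$w_y=\zeta-y^TFy,\qquad h_k=\zeta-Y_k^TM_kY_k,\qquad T=N\,E\frac{YY^T}{w_Y}.$$
By (4), $w_y$ and $h_k$ have imaginary part at least $\eta$. In particular $\|T\|\le\sigma^2/\eta$. The Sherman–Morrison and Schur complement formulas give
$$M-M_k=\frac{M_kY_kY_k^TM_k}{h_k},\qquad M-I=\sum_k\frac{Y_kY_k^TM_k}{h_k},\qquad\big[(\zeta-V^TV)^{-1}\big]_{kk}=\frac1{h_k}.\tag{5}$$

**Lemma 7.** The following hold with constants uniform for $\zeta$ in a fixed compact subset of the upper half-plane.

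(a) For fixed unit $y$, $P\{|y^T(M-F)y|>t\}\le4e^{-n\min(t,t^2)/C}$.

(b) $E|h_k-w_{Y_k}|^2\le C/n$. For fixed $t>0$, w.o.p. $\max_k|h_k-w_{Y_k}|\le t$.

(c) $\|F-I-TF\|\le Cn^{-1/2}$.

*Proof.* (a) Let $E_k$ denote conditioning on the first $k$ columns. The martingale differences of $y^TMy$ are $(E_k-E_{k-1})\,y^T(M-M_k)y$. By (5),
$$|y^T(M-M_k)y|\le|Y_k^TM_ky|^2/\eta.$$
The matrix $M_k$ is bounded and independent of $Y_k$. By (3) and Jensen's inequality, the differences have conditional $j$th absolute moments at most $j!(C/n)^j$. Apply Bernstein's inequality to the real and imaginary parts.

(b) The first identity in (5), with (3) and Cauchy–Schwarz, gives $\|F-EM_k\|\le C/n$. Condition on $Y_k=y$ and apply (a) to $M_k$. Integrating the tail gives the first claim, and a union bound gives the second.

(c) Take expectations in the second identity of (5), and replace $h_k$ by $w_{Y_k}$. Tested against complex unit vectors $u,v$, each term changes by at most
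$$\eta^{-2}\|u^*Y_k\|_{L^4}\,\|Y_k^TM_kv\|_{L^4}\,\|h_k-w_{Y_k}\|_{L^2}\le Cn^{-3/2}.$$
By independence, the new sum is $T\,EM_1=TF+O(1/n)$. ∎

### 3.3 Consequences of the equation

Call a real number $x$ *exterior* in either of two cases:

* $x>(1+\sigma)^2$, in which case set $s=1$;
* $\sigma<1$ and $x<(1-\sigma)^2$, in which case set $s=-1$.

Put $\rho=1+s\sigma>0$ and $\Delta=s(x-\rho^2)>0$. Then
$$|x-\rho|=s(x-\rho)=\Delta+\sigma\rho.\tag{6}$$
If also $x\ge0$, then
$$|x-\rho|-\sigma\sqrt x=s(\sqrt x-\rho)(\sqrt x+1)>0.\tag{7}$$

**Lemma 8.** Fix an exterior $x$ and $\eta>0$, and let $\zeta=x+i\eta$. For large $n$, all real unit $y$ satisfy
$$|\operatorname{Re}w_y|\ge\max(\sigma\rho,\ |x-\rho|-\eta),\qquad \operatorname{Im}w_y\le\frac{2(|x|+2+\sigma)}{\Delta}\,\eta.$$

*Proof.* Consider $\zeta=x'+i\eta$, with $x'$ on the segment from $x$ to $x_0=x+s(\sigma+\sigma^2/\eta)$. All $o(1)$ terms below are uniform in $x'$ and $y$.

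Put $u=Fy$ and $\alpha=\operatorname{Re}y^Tu$, so that $\operatorname{Re}w_y=x'-\alpha$. Define a positive measure on the unit sphere by
$$d\Pi(v)=N\,|v^Tu|^2\,|w_v|^{-2}\,P(Y\in dv),$$
and let $Q$ be its mass. Then $u^*Tu=\int\overline{w_v}\,d\Pi(v)$. Cauchy–Schwarz and (2) give $|Tu|^2\le\sigma^2Q$. Since $Tu=u-y+o(1)$ by Lemma 7(c), we obtain
$$\int\operatorname{Re}w_v\,d\Pi=|u|^2-\alpha+o(1),\tag{8}$$
$$\int\operatorname{Im}w_v\,d\Pi=\operatorname{Im}w_y-\eta+o(1),\tag{9}$$
$$|u|^2-2\alpha+1\le\sigma^2Q+o(1).\tag{10}$$

*Real part.* Let $\phi(x')=\min_{|v|=1}s\operatorname{Re}w_v$, and suppose that $\phi(x')\ge\sigma\rho$. Multiply (8) by $s\sigma=\rho-1$ and use (10):
$$(\rho-1)(|u|^2-\alpha)\ge\rho\sigma^2Q-o(1)\ge\rho(|u|^2-2\alpha+1)-o(1).$$
Rearranging gives
$$\alpha^2\le|u|^2\le(1+\rho)\alpha-\rho+o(1).$$
Thus $(\alpha-1)(\alpha-\rho)\le o(1)$. Up to $o(1)$, it follows that $\alpha$ lies between $1$ and $\rho$, and that $|u|^2$ lies between $1$ and $\rho^2$. Consequently
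$$s\operatorname{Re}w_y\ge|x'-\rho|-o(1),\qquad s(x'-|u|^2)\ge\Delta-o(1).\tag{11}$$

By (6), for large $n$ the inequality $\phi(x')\ge\sigma\rho$ therefore implies $\phi(x')\ge\sigma\rho+\Delta/2$. Equation (4) gives $|\alpha-1|\le\sigma^2/\eta$, so $\phi(x_0)\ge\sigma\rho$. By continuity, $\phi\ge\sigma\rho$ on the whole segment. Hence (11) holds at $x'=x$, proving the first claim.

*Imaginary part.* At $x'=x$, choose $y$ maximizing $\operatorname{Im}w_y/(s\operatorname{Re}w_y)$, and call the maximum $\tau$. It is bounded independently of $n$. By (8) and (9),
$$\tau s(x-\alpha)=\operatorname{Im}w_y\le\eta+\tau s(|u|^2-\alpha)+o(1).$$
So $\tau s(x-|u|^2)\le\eta+o(1)$, and (11) gives $\tau\le2\eta/\Delta$ for large $n$. Finally, the location of $\alpha$ gives $|\operatorname{Re}w_v|\le|x|+2+\sigma$ for every unit $v$. ∎

### 3.4 There are few outliers

Fix an exterior $\lambda\ge0$ and an interval $J=[\lambda-\delta,\lambda+\delta]$ of exterior points. Define
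$$f(t)=\frac{\mathbf 1\{t\notin J\}}{\lambda-t},\qquad B=I+Vf(V^TV)V^T,\tag{12}$$
with $f=0$ on $J$. Note that $\|B\|\le1+\sup_{t\ge0}|tf(t)|\le2+\lambda/\delta$.

**Lemma 9.** Fix $\gamma>0$.

(a) W.o.p., $V^TV$ has at most $\gamma n$ eigenvalues in $J$.

(b) For each fixed unit $y$, w.o.p. $|\lambda-y^TBy|\ge|\lambda-\rho|-\gamma$.

*Proof.* Here $C_*$ denotes constants depending only on $\sigma$ and $J$. Fix $0<\eta<\min(\delta,\sigma\rho/2)$. Cover $J$ by at most $2\delta/\eta$ intervals $[x-\eta,x+\eta]$ with $x\in J$.

By Lemmas 7 and 8, w.o.p. at all the corresponding points $\zeta=x+i\eta$ and for all $k$,
$$-\operatorname{Im}y^TMy\le C_*\eta,\qquad \operatorname{Im}h_k\le C_*\eta,\qquad |h_k|\ge\sigma\rho/2.$$
By (5), this gives $-\operatorname{Im}\operatorname{tr}(\zeta-V^TV)^{-1}\le C_*\eta n$. Every finite positive measure $\nu$ satisfies
$$\nu([x-\eta,x+\eta])\le-2\eta\operatorname{Im}\int\frac{d\nu(t)}{x+i\eta-t}.$$
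Summing over the cover, $J$ contains at most $C_*\eta n$ eigenvalues, and $\nu_y(J)\le C_*\eta$. Since $\eta$ is arbitrary, this proves (a). It also shows that $\nu_y(J)$ is w.o.p. smaller than any prescribed positive constant.

For (b), take a new small fixed $\eta$ and $\zeta=\lambda+i\eta$. W.o.p., $\nu_y(J)\le\eta^2$ and $|y^T(M-F)y|\le\eta$. Then (4) gives
$$|y^T(M-B)y|\le\frac{\nu_y(J)}\eta+\eta\int_{J^c}\frac{t\,d\mu_y(t)}{(\lambda-t)^2}\le C_*\eta.$$
Thus $|\lambda-y^TBy|\ge|\operatorname{Re}w_y|-C_*\eta$. Apply Lemma 8, with $\eta$ small enough. ∎

### 3.5 There are no outliers: proof of Proposition 5

By Lemma 6(a) with $B=I$, w.o.p.
$$\|X\|^2\le1+A.\tag{13}$$

Fix an exterior $\lambda\ge0$ and put $D=|\lambda-\rho|$. By (7), we can choose $\delta>0$ so that $J=[\lambda-\delta,\lambda+\delta]$ is exterior and
$$\sqrt{(\sigma^2+\delta)(\lambda+\delta)}<D-3\delta.\tag{14}$$
Next choose an integer $L\ge2$ with $A(2+\lambda/\delta)\sqrt{2/L}\le\delta$. Partition the columns into $L$ blocks with sizes between $n/(2L)$ and $2n/L$.

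Consider one block $W$, of size $m$, and let $V$ consist of the other columns. Define $B$ by (12), and let $P_J$ be the spectral projection of $V^TV$ on $J$.

Apply Lemma 9(b) conditionally on each column of $W$. W.o.p., all diagonal entries of $\lambda I-W^TBW$ have modulus at least $D-\delta$. By Lemma 6(a), applied conditionally on $V$, its off-diagonal part has norm at most $\delta$ w.o.p. Hence
$$|(\lambda I-W^TBW)b|\ge(D-2\delta)|b|\qquad\text{for all }b\in\mathbb R^m.\tag{15}$$

By Lemma 9(a), w.o.p. the range of $VP_J$ has dimension at most $\kappa n/(2L)\le\kappa m$. This range is independent of $W$, and $\|VP_J\|^2\le\lambda+\delta$. Lemma 6(b) and (14) therefore give, w.o.p.,
$$\|W^TVP_J\|\le(D-3\delta)\sqrt{m/n}.\tag{16}$$

Work on the event that (13), (15) and (16) hold for all $L$ blocks. Let $g\in\mathbb R^n$ be any unit vector, and put $e=(\lambda-X^TX)g$. Split $g=(g',g'')$ and $e=(e',e'')$ according to $W$ and $V$:
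$$(\lambda-W^TW)g'-W^TVg''=e',\qquad(\lambda-V^TV)g''-V^TWg'=e''.$$
The second equation gives $(I-P_J)g''=f(V^TV)(V^TWg'+e'')$. Substituting in the first,
$$(\lambda I-W^TBW)g'=W^TVP_Jg''+e'+W^TVf(V^TV)e''.$$
With $C'=1+(1+A)/\delta$, it follows that
$$(D-2\delta)|g'|\le(D-3\delta)\sqrt{m/n}+C'|e|.$$

Over the $L$ blocks, the numbers $|g'|^2$ sum to $1$, and so do the numbers $m/n$. The triangle inequality in $\mathbb R^L$ yields
$$D-2\delta\le D-3\delta+C'\sqrt L\,|e|.$$
Thus $|e|\ge\beta_\lambda:=\delta/(C'\sqrt L)$ for every unit $g$. So w.o.p. $X^TX$ has no eigenvalue in $(\lambda-\beta_\lambda,\lambda+\beta_\lambda)$, where $\beta_\lambda$ depends only on $K,\sigma,\lambda$.

The set $\{\lambda\in[0,1+A]:|\sqrt\lambda-1|\ge\sigma+\varepsilon\}$ is compact and consists of exterior points. Finitely many of these intervals cover it. Together with (13), this proves the proposition. ∎

## 4. Proofs of the theorems

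### Proof of Theorem 3

Assume $\varepsilon<1$. Multiplying the columns by independent random signs changes neither the hypotheses nor the singular values, so assume $Y$ is symmetric. Note that $\sigma\le K$. Let $\sigma'$ be the smallest positive multiple of $\varepsilon$ that is at least $\sigma$.

Let $\omega$ be independent of $Y$ and uniform on $\{\pm N_0^{-1/2}\}^{N_0}$, where $N_0\ge n(K+1)^2/\varepsilon^2$. For each $r\in\varepsilon\mathbb Z\cap[\varepsilon,K+\varepsilon]$, define
$$Y^{(r)}=\Big(\frac{Y}{\max(r,|Y|)},\ \sqrt{(1-|Y|^2/r^2)_+}\;\omega\Big).$$
This is a symmetric unit vector with block diagonal second moment matrix. It satisfies (2) with a constant $K'(K,\varepsilon)$ in place of $K$, and with $\sigma'/r$ in place of $\sigma$.

Form $X^{(r)}$ from the $Y_i$ and independent copies of $\omega$. The pairs $(r,\sigma')$ range over a finite set depending only on $K$ and $\varepsilon$. By Proposition 5, w.o.p., for all these $r$ and all unit $g$,
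$$r-\sigma-2\varepsilon\le r|X^{(r)}g|\le r+\sigma+2\varepsilon.$$

For the upper bound, choose $r$ between $\max_i|Y_i|$ and $\max_i|Y_i|+\varepsilon$. Then $X$ is the top block of $rX^{(r)}$, so $|Xg|\le r+\sigma+2\varepsilon$.

The lower bound is trivial if $\min_i|Y_i|<\varepsilon$. Otherwise choose $r$ between $\min_i|Y_i|-\varepsilon$ and $\min_i|Y_i|$. Then $X$, padded with zero rows, equals $X^{(r)}\operatorname{diag}(|Y_i|)$. Hence $|Xg|\ge r-\sigma-2\varepsilon$.

Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof. ∎

### Proof of Theorem 2

Put $Y=q^{-1/2}z_S\mathbf 1\{|z_S|\le R\sqrt q\}$. Then $|Y|\le R$ and $n\|EYY^T\|\le n/q$. We claim that, for some $K=K(a,R)\ge R$,
$$E\exp(n\langle Y,\theta\rangle^2/K^2)\le2\qquad(|\theta|=1).\tag{17}$$
Theorem 3 then gives the result, because the probability that some row is truncated is at most $nP\{|z_S|>R\sqrt q\}$.

To prove (17), let $\chi=\sqrt{n/q}\,|\langle z_S,\theta\rangle|$.

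*Case $q\le e^{an/2}$.* Split $S$ into $k=\lceil q/n\rceil\le2q/n$ sets of size at most $n$. Write $\theta=\sum_jb_j\theta_j$, with unit vectors $\theta_j$ supported on these sets and $\sum b_j^2=1$. For $\xi_j=\langle z,\theta_j\rangle$, Cauchy–Schwarz gives $\chi^2\le(2/k)\sum_j\xi_j^2$.

By (SG),
$$E\exp\big(\tfrac a2\min(\xi_j^2,n)\big)\le3,\qquad P\{\max_j\xi_j^2\ge n\}\le2e^{-an/2}.$$
Jensen's and Markov's inequalities now give $P\{\chi\ge t\}\le3e^{-at^2/4}+2e^{-an/2}$.

*Case $q>e^{an/2}$.* For $t\ge1$, Chebyshev's inequality gives $P\{\chi\ge t\}\le n/q\le C_ae^{-an/4}$.

In both cases, $\sqrt n|\langle Y,\theta\rangle|\le\min(\chi,R\sqrt n)$. Its tail is therefore at most $C_ae^{-at^2/(4R^2)}$ for all $t\ge0$, which implies (17). ∎

### Proof of Theorem 1

*Sufficiency.* We may assume $R\ge1$. Let $c>\max(c_0,r^{-2})$ and $0<\varepsilon<r-c^{-1/2}$. For $q>cn$, Theorem 2 and (RN) give
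$$0<r-c^{-1/2}-\varepsilon\le\frac{s_{\min}(Z_S)}{\sqrt q}\le\frac{s_{\max}(Z_S)}{\sqrt q}\le R+c^{-1/2}+\varepsilon,$$
except with probability at most $2ne^{-a'n}+Ce^{-n/C}$. This proves (CP).

*Necessity.* The diagonal entry $|z_{1,S}|^2/q$ lies between the extreme eigenvalues of $q^{-1}Z_SZ_S^T$. Hence (CP) implies (RN).

Let $\theta$ be a unit vector with at most $n$ nonzero coordinates. Enlarge its support to a set of size $\lfloor cn\rfloor+1\le2cn$. With $H=2cc_1$, (CP) gives
$$P\Big\{\sum_{i\le n}\langle z_i,\theta\rangle^2>Hn\Big\}\le e^{-C_1n}.$$
For $\sqrt H<t\le\sqrt n$, let $m=\lfloor Hn/t^2\rfloor+1$. Then $m\le n$ and $m\le2Hn/t^2$. If each of the first $m$ rows has $|\langle z_i,\theta\rangle|\ge t$, the sum exceeds $Hn$. By independence,
$$P\{|\langle z,\theta\rangle|\ge t\}\le e^{-C_1n/m}\le e^{-C_1t^2/(2H)}.$$
For $t\le\sqrt H$, the bound in (SG) is trivial once $a\le(\log2)/H$. This proves (SG). ∎

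## 5. Proof of Corollary 4

**Part 1.** We already have (G) ⇒ (CP) ⇒ (SG). By Theorem 2, (SG) implies (G) provided that, for every $\varepsilon>0$ and uniformly in $q\ge n$,
$$P\{\,\big||z_S|/\sqrt q-1\big|>\varepsilon\}\le Ce^{-n/C}.\tag{18}$$
For sign vectors this is trivial. For log-concave vectors we use two published results about an isotropic log-concave $x\in\mathbb R^q$, in which $C$ is absolute.

* *Paouris' inequality*, in the form of Adamczak et al. (Canad. Math. Bull., 2014): for $k\ge1$,
$$\big\||x|\big\|_{L^k}\le C\Big(\sqrt q+\sup_{|\theta|=1}\|\langle x,\theta\rangle\|_{L^k}\Big).$$
* *Guédon and Milman* (GAFA, 2011, Theorem 1.1): if $\|\langle x,\theta\rangle\|_{L^k}\le b\sqrt k$ for all $k\ge2$ and all unit $\theta$, then
$$P\{\,\big||x|-\sqrt q\big|\ge t\sqrt q\}\le C\exp\big(-q\min(t^4,t)/(Cb^2)\big).$$

Let $\theta$ be a unit vector with at most $n$ nonzero coordinates. The function $t\mapsto P\{\langle z,\theta\rangle\ge t\}$ is log-concave. It is at least $3/4$ at $-2$, and at most $2e^{-an}$ at $\sqrt n$. For large $n$ it is therefore at most $e^{-t\sqrt n/C}$ for $t\ge\sqrt n$. The same holds for $-\theta$, so $\|\langle z,\theta\rangle\|_{L^n}\le C\sqrt n$.

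Splitting $S$ as in the proof of Theorem 2 gives $\|\langle z_S,\theta\rangle\|_{L^n}\le C\sqrt q$ for every unit $\theta\in\mathbb R^S$. Paouris' and Markov's inequalities give $P\{|z_S|>R\sqrt q\}\le e^{-n}$ for a constant $R$.

Condition $z_S$ on the ball of radius $R\sqrt q$. The resulting law is log-concave. One-dimensional isotropic log-concave laws have bounded fourth moments. By Cauchy–Schwarz, the conditioned law therefore has mean of norm $O(e^{-n/2})$ and covariance $I+O(e^{-n/2})$ in operator norm. By (17), its isotropic image satisfies the Guédon–Milman hypothesis with $b=C\sqrt{q/n}$. Their inequality gives (18).

**Part 2.** The curvature condition implies log-concavity. It also implies $P\{|\langle z,\theta\rangle|\ge t\}\le2e^{-c_2t^2/2}$ for all unit $\theta$ (Ledoux, *The Concentration of Measure Phenomenon*, Theorems 5.2–5.3). Apply Part 1.

**Part 3.** Necessity is (RN) with $S=\{1,\dots,p\}$. For sufficiency we use Lv's Gaussian comparison. The matrix $Z_S$ has the law of $\operatorname{diag}(|z_i|/|g_i|)\,G_S$, where $G$ is an independent $n\times p$ standard Gaussian matrix with rows $g_i$. W.o.p., all $|g_i|/\sqrt p$ are within $\varepsilon$ of $1$. Hence (1) gives (CP) for every $c>1$.

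Finally, an isotropic spherical log-concave vector satisfies
$$P\{\,\big||z|/\sqrt p-1\big|>\varepsilon\}\le Ce^{-\varepsilon^2p/C},\qquad0<\varepsilon\le1$$
(Klartag, *A central limit theorem for convex sets*, Invent. Math., 2007). The same comparison then gives (G). ∎
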